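# Novikov–Veselov flows of arbitrary Lagrangian tori in $\mathbb CP^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mironov showed that the Novikov–Veselov (NV) hierarchy deforms finite-gap minimal Lagrangian tori in $\mathbb CP^2$, and conjectured that its first equation deforms all Lagrangian tori. We prove this for every flow of the hierarchy and every smooth Lagrangian torus, with no minimality or finite-gap assumption. The flows are Hamiltonian, commute, and preserve the conformal type, the spectral curve and the energy. They exist for all time on minimal tori and near every toric fibre, but in general branch points can form in finite time. Along the way we solve the doubly periodic Cauchy problem for the NV hierarchy, locally in time, for a class of smooth potentials that contains all real ones.

## 1. Introduction

### Setting

Let $T=\mathbb C/\Lambda$, $z=x+iy$, $\partial=\partial_z$, and let $\langle f\rangle$ be the mean over $T$. The products $a\cdot b$ and $a\times b$ on $\mathbb C^3$ are complex bilinear. A function on $\mathbb C$ has *multiplier* $\chi$ if $f(z+\gamma)=\chi(\gamma)f(z)$ for $\gamma\in\Lambda$.

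A *Lagrangian torus* is a smooth conformal Lagrangian immersion $\varphi:T\to\mathbb CP^2$. Let $r:\mathbb C\to S^5$ be a horizontal lift. Define $v$, the Lagrangian angle $\beta$ and the cubic Hopf differential $Q\,dz^3$ by
$$|r_x|^2=2e^v,\qquad \det(r,r_x,r_y)=2e^{v+i\beta},\qquad Q=r_{zz}\cdot\partial\bar r .$$
Then $\psi=e^{-i\beta/2}r$ satisfies
$$L\psi=0,\qquad L=\partial\bar\partial+u,\qquad u=e^v+\tfrac14|\beta_z|^2+\tfrac i2\beta_{z\bar z}.\tag{1}$$
Up to gauge, $4L$ is the operator of [1, 2]. The *spectral curve* $\Sigma(u)$ is the set of multipliers of nonzero solutions of $L\phi=0$. The *energy* of [2] is
$$E=2\int_Tu\,dx\,dy=\int\bigl(1+\tfrac18|\vec H|^2\bigr)\,dA .$$
It is half the Montiel–Urbano functional, and the Clifford torus minimises it among Lagrangian tori [3]. The torus is Hamiltonian stationary if and only if $u$ is real, and minimal if and only if $\beta$ is constant.

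The NV flows are indexed by odd polynomials $p\in\mathbb C[k]$. Section 2 recalls the operators $A_p=p(\partial)+\bar p(\bar\partial)+\cdots$ and the equations
$$u_t=N_p(u),\qquad N_p(u)=-(LA_p+A_p^*L).\tag{2}$$
Here $\bar p$ has the conjugate coefficients and ${}^*$ is the formal transpose. The NV equation itself is the case $p=k^3$.

A *$p$-deformation* is a smooth family of Lagrangian tori $\varphi(t):T\to\mathbb CP^2$ with lifts such that
$$\psi_t=A_p[u]\,\psi .$$
Differentiating $L\psi=0$ shows that $u$ then solves (2).

### Previous results

Mironov [1] constructed NV deformations of finite-gap minimal Lagrangian tori of spectral genus $g>4$, using theta functions. He suggested that the first NV equation should deform an arbitrary Lagrangian torus and leave minimal tori in place. Ma, Mironov and Zuo [2] showed that his deformations preserve area. They posed the problem of constructing energy-preserving NV deformations of arbitrary Lagrangian tori.

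Krichever and Nekrasov [4] showed that the NV hierarchy is a symmetry of harmonic maps into spheres. Our $\psi$ is harmonic only in the Hamiltonian-stationary case. Related flows are known in affine geometry [5] and in Euclidean and Möbius geometry [6, 7].

Beyond finite-gap tori one must also solve (2). On a torus, Adams and Grünrock [8] proved local well-posedness for $p=k^3$ and data of mean zero in $H^s$, $s>-1/5$. Removing the mean-zero condition is recorded as open in [9], which treats $\mathbb R^2$. Since $E>0$, no Lagrangian torus satisfies that condition.

### New results

**Theorem A.** *For every Lagrangian torus $\varphi_0$ and every odd polynomial $p$, there is a unique $p$-deformation with $\varphi(0)=\varphi_0$ on an open interval around $0$. Moreover:*

1. *It preserves the conformal type, the spectral curve, the energy, the multiplier of $r$ and the periods of $d\beta$.*
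2. *It is Hamiltonian. For $p=ck^3$ the Hamiltonian $h=-i\,r_t\cdot\bar r$ equals $4\operatorname{Im}(cQ)$.*
3. *Any two of these flows commute for small times.*
4. *Hamiltonian-stationary tori stay Hamiltonian stationary, and minimal tori stay minimal.*

**Theorem B.**

1. *If $\varphi_0$ is minimal, every $p$-deformation exists for all $t\in\mathbb R$. For $p=ck^3$ it only translates the parameter $z$.*
2. *Every toric fibre $\{|z_1|:|z_2|:|z_3|=r_1:r_2:r_3\}$, $r_j>0$, has a $C^\infty$-neighbourhood among Lagrangian immersions such that all $p$-deformations starting there exist for all $t\in\mathbb R$. They stay embedded, and $u(t)$ stays bounded in $C^\infty$.*
3. *There is a Lagrangian torus whose $k^3$-deformation acquires branch points in finite time.*

Theorems A and B(1) prove Mironov's conjecture and solve the problem of [2]. They also recover the theorem of [1], without the restriction on the genus. Theorem B(3) shows that Theorem A cannot be made global in general.

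The analytic input involves conserved quantities $\ell_j^\pm[u]$, defined in Lemma 1. The first are $\ell_1^\pm=-\langle u\rangle$.

**Theorem C.** *Let $\Lambda$ be any lattice and $n=\deg p$. Let $u_0\in C^\infty(T,\mathbb C)$ satisfy*
$$\ell_j^-[u_0]=\overline{\ell_j^+[u_0]}\qquad(1\le j\le n-2).\tag{3}$$
*Then (2) has a unique smooth solution with $u(0)=u_0$ on an interval $[-t_0,t_0]$. The time $t_0>0$ depends only on $p$, $\Lambda$ and a bound for finitely many derivatives of $u_0$.*

Condition (3) holds for all real $u_0$. For the NV equation it says only that $\langle u_0\rangle$ is real. So the mean-zero condition of [8] is removed for smooth data. We make no claim at low regularity.

The proofs rest on two ideas. First, the pairing $\langle\Psi_-L\Psi_+\rangle$ of truncated formal Bloch functions is a change of variables that turns (2) into a linear equation with a smoothing remainder. Second, the Lagrangian condition says that a certain Moutard-type transform equals complex conjugation, and both operations commute with the flows.

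## 2. The periodic hierarchy

This formalism is essentially that of Veselov–Novikov [10] and Krichever [11]. We prove what we need. Series are formal Laurent series in $k^{-1}$. A *scalar* series has coefficients independent of $z$. Conjugation does not act on $k$.

**Lemma 1.** *For $u\in C^\infty(T,\mathbb C)$ there is a unique formal solution of $L\Psi_+=0$ of the form*
$$\Psi_+=e^{kz+\ell^+\bar z}a^+,\qquad \ell^+=\sum_{j\ge1}\ell^+_jk^{-j},\qquad a^+=1+\sum_{j\ge1}a^+_jk^{-j},$$
*with $\ell_j^+$ constant and $a_j^+$ periodic of mean zero. Any nonzero solution $e^{kz+\ell'\bar z}b$, with $b$ periodic and $\ell'=O(k^{-1})$ scalar, has $\ell'=\ell^+$ and is a scalar multiple of $\Psi_+$.*

*Proof.* Drop the superscript and put $a_0=1$. The equation is
$$\bar\partial a_{j+1}+\ell_{j+1}=-\partial\bar\partial a_j-ua_j-\sum_{i=1}^j\ell_i\,(a_{j+1-i}+\partial a_{j-i}),\qquad j\geq 0.\tag{4}$$
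Its mean gives $\ell_{j+1}=-\langle ua_j\rangle$, and it then determines $a_{j+1}$. For the last claim, the leading coefficient of $b$ is holomorphic, hence constant. So $b/\langle b\rangle$ is normalised as above. ∎

Exchanging $z$ and $\bar z$ gives $\Psi_-=e^{k\bar z+\ell^-z}a^-$, and
$$\Psi_-[u]=\overline{\Psi_+[\bar u]},\qquad \ell^-[u]=\overline{\ell^+[\bar u]}.\tag{5}$$

Write $\equiv$ for equality of differential operators modulo left multiples of $L$. Every operator satisfies $G\equiv G_1\partial+G_2\bar\partial+g$, where $G_1$ involves only $\partial$, $G_2$ involves only $\bar\partial$, and $g$ is a function. We have $\partial\Psi_+=(k+O(k^{-1}))\Psi_+$ and $\bar\partial\Psi_+=O(k^{-1})\Psi_+$, and symmetrically for $\Psi_-$. Comparing powers of $k$ gives:

> **(R)** If $G\Psi_\pm=O(1)\Psi_\pm$ for both signs, then $G_1=G_2=0$.

Let $S=1+\sum a_j^+\partial^{-j}$, and let $A^+$ be the differential part of $Sp(\partial)S^{-1}$.

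**Lemma 2.** *The series $\ell^\pm$ are odd. We have $A^+=D\partial$ with $D^*=D$, and $LA^++A^{+*}L$ is multiplication by a function.*

*Proof.* Put $H=\bar\partial+\partial^{-1}u$. Then $L\Psi_+=0$ means $HS=S(\bar\partial-\ell^+(\partial))$. The anti-involution $P^\dagger=\partial^{-1}P^*\partial$ satisfies $H^\dagger=-H$, so
$$H(S^\dagger)^{-1}=(S^\dagger)^{-1}\bigl(\bar\partial+\ell^+(-\partial)\bigr).$$
By Lemma 1, $\ell^+$ is odd and $S^\dagger S$ has constant coefficients. Hence $P=Sp(\partial)S^{-1}$ satisfies $P^\dagger=-P$, which says that $P\partial^{-1}$ is symmetric. Its differential part $D$ is therefore symmetric and its $\partial^{-1}$ coefficient vanishes. Thus $A^+=D\partial$.

It follows that $A^+\Psi_+=(p(k)+O(k^{-1}))\Psi_+$ and $A^+\Psi_-=O(k^{-1})\Psi_-$. So $LA^+\Psi_\pm=O(1)\Psi_\pm$. The operator
$$LA^++A^{+*}L=\partial\,[\bar\partial,D]\,\partial+uD\partial-\partial Du$$
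involves only $\partial$, and (R) shows that it is a function. ∎

Define $A^-$ in the same way from $\bar\partial$, $\Psi_-$ and $\bar p$. Put $A_p=A^++A^-$, and define $N_p$ by (2). Another odd choice of the parameter $k$, such as the one in [1], replaces the flows by triangular linear combinations. By (5),
$$\overline{A_p[u]}=A_p[\bar u],\qquad \overline{N_p(u)}=N_p(\bar u).\tag{6}$$
For $p=ck^3$, with $W^+=-3\partial a_1^+$ and $W^-=-3\bar\partial a_1^-$,
$$A_p=c(\partial^3+W^+\partial)+\bar c(\bar\partial^3+W^-\bar\partial),\qquad W^+_{\bar z}=3u_z,\quad W^-_z=3u_{\bar z}.$$

Let $\partial_pF=dF(u)N_p(u)$ denote differentiation along $N_p$.

**Lemma 3.**

(a) *We have $\partial_p\ell^\pm=0$ and $\partial_p\Psi_\pm=(A_p-\mu_\pm)\Psi_\pm$, with scalar series $\mu_+=p+O(k^{-1})$ and $\mu_-=\bar p+O(k^{-1})$.*

(b) *We have $\partial_pA_q-\partial_qA_p+[A_q,A_p]\equiv0$ and $\partial_pN_q=\partial_qN_p$.*

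*Proof.* (a) By (2), $L$ annihilates
$$(\partial_p-A_p)\Psi_+=(\partial_p\ell^+)\,\bar z\,\Psi_++e^{kz+\ell^+\bar z}b,$$
where $b$ is periodic. Apply $L$, multiply by $\Psi_+(-k)$ and take the mean. The term containing $b$ vanishes after integration by parts. Since $L(\bar z\Psi_+)=\partial\Psi_+$, we get
$$(\partial_p\ell^+)\,\langle\Psi_+(-k)\,\partial\Psi_+(k)\rangle=0 .$$
The second factor is $k+\cdots$, so $\partial_p\ell^+=0$. Lemma 1 gives $b=-\mu_+a^+$, and the expansion of $A_p\Psi_+$ gives that of $\mu_+$. The other sign is symmetric.

(b) Call the operator $G$. By (a), $[\partial_p,\partial_q]\Psi_\pm=(G+\nu_\pm)\Psi_\pm$ with scalar $\nu_\pm=O(k^{-1})$. The left side is $O(k^{-1})\Psi_\pm$, so (R) gives $G\equiv0$. Applying the derivation $[\partial_p,\partial_q]$ to $L\Psi_+=0$ now gives $(\partial_pN_q-\partial_qN_p)\Psi_+=0$. ∎

## 3. Proof of Theorem C

Put $e_\xi=e^{\xi z-\bar\xi\bar z}$, so that $\partial e_\xi=\xi e_\xi$ and $\bar\partial e_\xi=-\bar\xi e_\xi$. Let $\Gamma$ be the lattice of those $\xi$ for which $e_\xi$ is periodic. For integers $s\ge0$, let $\mathcal A^s$ be the Banach algebra with norm
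$$\|f\|_s=\sum_{\xi\in\Gamma}(1+|\xi|)^s|\hat f(\xi)|,\qquad \hat f(\xi)=\langle e_{-\xi}f\rangle .$$

A map $u\mapsto F(u)$ has *order $d$* if it is a continuous polynomial map $\mathcal A^{s+d}\to\mathcal A^s$ for every $s\ge0$. Sums, products and means of maps of order $d$ have order $d$.

The multipliers $\bar\partial^{-1}$ and $\partial\bar\partial^{-1}$ are bounded on functions of mean zero. Induction in (4) therefore shows that, for $j\ge1$,
$$a_j^+,\quad \partial a_j^+,\quad \bar\partial a_j^+,\quad \ell^+_j,\quad \ell^+_{j+1},\quad \bar\partial a^+_{j+1}+(-\partial)^ju\quad\text{have order }j-1.\tag{7}$$

Fix $p$ and write $A=A_p$, $N=N_p$. Choose $d\ge n$ such that $N$ and the coefficients of $A$ have order $d$. Put
$$m=n+d,\qquad s_0=m+d .$$

### Step 1. Truncation

Let $\check a^\pm,\check\ell^\pm$ be the series $a^\pm,\ell^\pm$ truncated after $k^{-m}$. Put $\theta_+=kz+\check\ell^+\bar z$, $\theta_-=k\bar z+\check\ell^-z$ and $\check\Psi_\pm=e^{\theta_\pm}\check a^\pm$. Note that $\partial_p\theta_\pm=0$. Define Laurent polynomials in $k$ by
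$$f_\pm=e^{-\theta_\pm}L\check\Psi_\pm,\qquad \check\mu_\pm=\langle e^{-\theta_\pm}A\check\Psi_\pm\rangle,\qquad g_\pm=e^{-\theta_\pm}(\partial_p-A+\check\mu_\pm)\check\Psi_\pm .$$

By (4), $f_+$ starts with the term $-k^{-m}(\bar\partial a^+_{m+1}+\ell^+_{m+1})$. So (7) gives
$$f_+=k^{-m}\bigl((-\partial)^mu+f'\bigr),\tag{8}$$
where $f'$ is a polynomial in $k^{-1}$ with coefficients of order $m-1$. The same holds for $f_-$, with $\bar\partial$ in place of $\partial$.

Without truncation we would have $\check\mu_\pm=\mu_\pm$ and $g_\pm=0$, by Lemma 3(a) and $\langle a^\pm\rangle=1$. The truncation error is $O(k^{-m-1})$, and $A$ raises the degree in $k$ by at most $n$. Hence
$$g_\pm=O(k^{n-m-1}),\qquad \check\mu_+=p+O(k^{-1}),\qquad \check\mu_-=\bar p+O(k^{-1}).\tag{9}$$
By (7), all coefficients of $g_\pm$ and $\check\mu_\pm$ have order $m+d$.

### Step 2. A change of variables

Put $I(u)=(\check\ell^+,\check\ell^-)$. It lies in the finite-dimensional space of pairs of odd polynomials in $k^{-1}$ of degree at most $m$. Let $\lambda=(\lambda_+,\lambda_-)$ range over a bounded subset of that space.

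For $|\xi|>R$, with $R$ large, the contraction principle gives a unique solution of
$$k_++\lambda_-(k_-)=-\xi,\qquad k_-+\lambda_+(k_+)=\bar\xi,\qquad |k_++\xi|\le1,\quad |k_--\bar\xi|\le1.\tag{10}$$
It is Lipschitz in $\lambda$, uniformly in $\xi$. Define a map $\Phi_\lambda$ and a Fourier multiplier $\Omega_\lambda$ by
$$\widehat{\Phi_\lambda(u)}(\xi)=\langle e_{-\xi}\,\check a^-(k_-)\,f_+(k_+)\rangle,\qquad \Omega_\lambda(\xi)=-p(k_+)-\bar p(k_-)$$
for $|\xi|>R$. For $|\xi|\le R$ put $\widehat{\Phi_\lambda(u)}(\xi)=\hat u(\xi)$ and $\Omega_\lambda(\xi)=0$.

By (8), the main term of $\widehat{\Phi_\lambda(u)}(\xi)$ is
$$(-\xi/k_+)^m\hat u(\xi)=\bigl(1+O(|\xi|^{-1})\bigr)\hat u(\xi).$$
Every other term is either a multiplier $O(|\xi|^{-m})$ applied to a map of order $m-1$, or a multiplier $O(|\xi|^{-m-1})$ applied to a map of order $m$. Thus
$$\Phi_\lambda=\mathrm{id}+K_\lambda,\qquad K_\lambda:\mathcal A^s\to\mathcal A^{s+1}\ \text{ polynomial for }s\ge s_0,\qquad K_\lambda(0)=0,$$
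with bounds uniform in $\lambda$ and in large $R$. Only frequencies $|\xi|>R$ occur in $K_\lambda$. So on any fixed ball of $\mathcal A^s$, its Lipschitz constant as a map into $\mathcal A^s$ is $O(1/R)$.

Suppose now that $\lambda=I(u_0)$, with $u_0$ satisfying (3). By (10) and oddness,
$$k_-+\overline{k_+}=\lambda_+(-\overline{k_-})-\lambda_+(k_+)+O(|\xi|^{-n}).$$
Since $\lambda_+'=O(k^{-2})$, this gives $k_-+\overline{k_+}=O(|\xi|^{-n})$. Hence
$$\Omega_\lambda(\xi)=-p(k_+)+\overline{p(k_+)}+O(|\xi|^{-1}).$$
So $\operatorname{Re}\Omega_\lambda$ is bounded, and $e^{t\Omega_\lambda}$ is a strongly continuous group on every $\mathcal A^s$. This is the only use of (3).

### Step 3. The transformed equation

Suppose $I(u)=\lambda$ and $|\xi|>R$. By (10), $e^{\theta_+(k_+)+\theta_-(k_-)}=e_{-\xi}$. So
$$\widehat{\Phi_\lambda(u)}(\xi)=\langle\check\Psi_-L\check\Psi_+\rangle,\qquad \check\Psi_\pm=\check\Psi_\pm(k_\pm),$$
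and we may integrate by parts in this pairing. Using $\partial_pL=-LA-A^*L$, we get
$$\begin{aligned}\partial_p\langle\check\Psi_-L\check\Psi_+\rangle&=\bigl\langle((\partial_p-A)\check\Psi_-)\,L\check\Psi_+\bigr\rangle+\bigl\langle (L\check\Psi_-)\,(\partial_p-A)\check\Psi_+\bigr\rangle\\&=-(\check\mu_++\check\mu_-)\langle\check\Psi_-L\check\Psi_+\rangle+\langle e_{-\xi}(g_-f_++f_-g_+)\rangle .\end{aligned}\tag{11}$$

For arbitrary $u$ and $\lambda$, define
$$\widehat{\mathcal R_\lambda(u)}(\xi)=-(\check\mu_++\check\mu_-+\Omega_\lambda)\,\widehat{\Phi_\lambda(u)}(\xi)+\langle e_{-\xi}(g_-f_++f_-g_+)\rangle$$
for $|\xi|>R$, and $\widehat{\mathcal R_\lambda(u)}(\xi)=\widehat{N(u)}(\xi)$ otherwise. Quantities with subscript $\pm$ are evaluated at $k_\pm$.

By (9), the first bracket is $O(|\xi|^{-1})$. The second term consists of multipliers $O(|\xi|^{n-2m-1})$ applied to maps of order $m+d$, and $2m+1-n=m+d+1$. Therefore
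$$\mathcal R_\lambda:\mathcal A^s\to\mathcal A^{s+1}\quad\text{is a continuous polynomial map for }s\ge s_0 .$$

Consider the defect
$$\mathcal E_\lambda(u)=d\Phi_\lambda(u)N(u)-\Omega_\lambda\Phi_\lambda(u)-\mathcal R_\lambda(u).$$
Its Fourier coefficients vanish for $|\xi|\le R$. For $|\xi|>R$ they are finite sums $\sum k_+^ik_-^j\widehat{F_{ij}(u)}(\xi)$, where the $F_{ij}$ have finite order and do not depend on $\lambda$. By (11) they vanish when $\lambda=I(u)$. Since $k_\pm$ are Lipschitz in $\lambda$,
$$\|\mathcal E_\lambda(u)\|_s\le C_s\,|\lambda-I(u)|\tag{12}$$
for $u$ in a bounded subset of $C^\infty$ with $I(u)$ in the chosen parameter set.

### Step 4. Existence

Let $\|u_0\|_{s_0}\le B$ and fix $\lambda=I(u_0)$. Take as parameter set the image under $I$ of the ball $\|u\|_{s_0}\le8B$. Choose $R$ so that $K_\lambda$ is $\frac12$-Lipschitz on that ball. Then $\Phi_\lambda$ has a smooth Lipschitz inverse on the ball of radius $4B$. Picard iteration solves
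$$w(t)=e^{t\Omega_\lambda}\Phi_\lambda(u_0)+\int_0^te^{(t-t')\Omega_\lambda}\,\mathcal R_\lambda\bigl(\Phi_\lambda^{-1}w(t')\bigr)\,dt'$$
in $C([-t_0,t_0],\mathcal A^{s_0})$, with $t_0=t_0(p,\Lambda,B)$. Put $u=\Phi_\lambda^{-1}w$.

If $u$ is continuous in $\mathcal A^s$, then $w$ and $u=w-K_\lambda(u)$ are continuous in $\mathcal A^{s+1}$. So $u$ is continuous in every $\mathcal A^s$, with bounds that are uniform for $u_0$ in a bounded subset of $C^\infty$. In particular $w$, and hence $u$, is $C^1$ in $\mathcal A^{s_0}$, and
$$d\Phi_\lambda(u)\,(u_t-N(u))=-\mathcal E_\lambda(u).$$
By (12), $\|u_t-N(u)\|_{s_0}\le C|I(u)-\lambda|$. Since $dI(u)N(u)=0$,
$$\Bigl|\frac d{dt}I(u)\Bigr|=\bigl|dI(u)(u_t-N(u))\bigr|\le C\,|I(u)-\lambda| .$$
Gronwall's inequality gives $I(u(t))=\lambda$. Hence $u_t=N(u)$, and $u$ is smooth in $(z,t)$.

### Step 5. Uniqueness and stability

Let $u$ be a smooth solution satisfying (3) on a compact time interval, and put $\lambda=I(u)$. Let $u^\varepsilon$ be bounded in $C^\infty(T)$, uniformly in $t$ and $\varepsilon$. Suppose that, in every $\mathcal A^s$,
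$$u^\varepsilon_t-N(u^\varepsilon)=O(\varepsilon),\qquad u^\varepsilon(0)-u(0)=O(\varepsilon).$$
Then $I(u^\varepsilon)=\lambda+O(\varepsilon)$. Given $s\ge s_0$, choose $R$ so that $K_\lambda$ is $\frac12$-Lipschitz on a ball of $\mathcal A^s$ containing all these functions. By (12),
$$\partial_t\Phi_\lambda(u^\varepsilon)=\Omega_\lambda\Phi_\lambda(u^\varepsilon)+\mathcal R_\lambda(u^\varepsilon)+O(\varepsilon),$$
and $u$ satisfies the same equation without error. Duhamel's formula and Gronwall's inequality give $\|u^\varepsilon-u\|_s=O(\varepsilon)$. The case $\varepsilon=0$ is uniqueness. This proves Theorem C. ∎

**Corollary 4.** *If $\ell^-[u_0]=\overline{\ell^+[u_0]}$, the flows of $N_p$ and $N_q$ starting at $u_0$ commute for small times.*

*Proof.* Let $U(t,\sigma)$ be obtained by following $N_q$ for time $\sigma$ and then $N_p$ for time $t$. By Lemma 3(b), $U+hN_q(U)$ solves the $p$-equation up to $O(h^2)$. At $t=0$ it equals $U(0,\sigma+h)+O(h^2)$. Step 5, whose constants are uniform here, gives
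$$U(t,\sigma+h)=U+hN_q(U)+O(h^2).$$
So $U_\sigma=N_q(U)$. Together with $U_t=N_p(U)$, this also shows that $U$ is smooth. ∎

## 4. Transport of Floquet solutions

**Lemma 5.** *Let $u(t)$ be a smooth solution of (2) on an interval containing $0$. Every solution of $L(0)\phi_0=0$ with multiplier $\chi$ extends uniquely to a smooth family with multiplier $\chi$ such that $L\phi=0$ and $\phi_t=A_p\phi$. The map $\phi_0\mapsto\phi(t)$ is a linear isomorphism. In particular $\Sigma(u(t))$ is constant.*

*Proof.* Work on a compact time interval. Conjugate all operators by an exponential of multiplier $\chi$, so that they act on periodic functions. Let $\Pi$ be the projection onto finitely many Fourier modes, chosen so that $\Pi^\perp L\Pi^\perp$ is invertible for all $t$. A Neumann series shows that any sufficiently large set of modes works. Put
$$\mathsf G=\Pi^\perp(\Pi^\perp L\Pi^\perp)^{-1}\Pi^\perp,\qquad \mathsf E=(1-\mathsf GL)\Pi,\qquad \mathsf F=\Pi(1-L\mathsf G),\qquad M=\mathsf FL\mathsf E .$$
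These operators preserve smoothness, by ellipticity. We have $L\mathsf E=M=\mathsf FL$. Regard $M$ as a matrix on the range of $\Pi$. Then $\mathsf E:\ker M\to\ker L$ is an isomorphism with inverse $\Pi$.

Since $\mathsf F_t\Pi=0=\Pi\mathsf E_t$,
$$M_t=\mathsf FL_t\mathsf E=-M(\Pi A_p\mathsf E)-(\mathsf FA_p^*\Pi)M.\tag{13}$$
So the linear ODE $c_t=\Pi A_p\mathsf Ec$ preserves the condition $Mc=0$. For such $c$ put $\phi=\mathsf Ec$. By (2), $\phi_t-A_p\phi$ lies in $\ker L$. Its image under $\Pi$ vanishes, so it is zero. Conversely, for any family as in the statement, $\Pi\phi$ solves this ODE. ∎

## 5. Proof of Theorem A

### A duality

Let $*dz=-i\,dz$ and $*d\bar z=i\,d\bar z$. A *pair* consists of smooth maps $\psi,X:\mathbb C\to\mathbb C^3$, with multipliers $\chi$ and $\chi^2$, such that
$$dX=\psi\times*d\psi,\qquad \tau:=\psi\cdot X\ \text{ vanishes nowhere}.\tag{14}$$
The first equation is Lelieuvre's formula, whose link with the NV equation appears in [5]. It implies $\psi\times\psi_{z\bar z}=0$, so $L\psi=0$ for a unique periodic potential $u$.

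Define the *dual* by $\tilde\psi=X/\tau$ and $\tilde X=\psi/\tau$. Since $d\tau=X\cdot d\psi$,
$$\tilde\psi\times*d\tilde\psi=-\tau^{-2}X\times(\psi\times d\psi)=\tau^{-2}(\tau\,d\psi-\psi\,d\tau)=d\tilde X .$$
So the dual is a pair. Denote its potential by $\tilde u$. Call a pair *real* if $(\tilde\psi,\tilde X)=(\bar\psi,\bar X)$ and the components of $\psi$ are linearly independent.

**Lemma 6.** *A Lagrangian torus gives a real pair $(e^{-i\beta/2}r,\bar r)$ with potential (1). Conversely, for a real pair $|\psi|=|\tau|=1$, and $r=\bar X$ is a horizontal, weakly conformal map to $S^5$. It is an immersion exactly where $\psi\times\psi_z\ne0$, and there $e^{i\beta}=\tau^{-2}$.*

*Proof.* The frame $(r,r_x/|r_x|,r_y/|r_y|)$ is unitary with determinant $e^{i\beta}$. Hence $r\times r_x=e^{i\beta}\bar r_y$ and $r\times r_y=-e^{i\beta}\bar r_x$. This is (14) with $\tau=e^{-i\beta/2}$, and reality follows. Computing $u=-\psi_{z\bar z}\cdot\bar\psi$ gives (1).

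Conversely, $|\psi|^2=\psi\cdot\tilde\psi=1$ and $\bar\tau\psi=\bar X=\psi/\tau$. So $|\tau|=1$ and $r=\psi/\tau$. By (14), $r\cdot d\bar r=0$ and $r_z\cdot\partial\bar r=0$, which are horizontality and weak conformality. Horizontality implies the Lagrangian condition $|r_z|=|r_{\bar z}|$, and $|r_{\bar z}|=|X_z|=|\psi\times\psi_z|$. Finally, (14) gives $r\times r_x=\tau^{-2}\bar r_y$. ∎

Put $\omega(f,g)=f*dg-g*df$. This form is closed if $Lf=Lg=0$. The components of (14) read $dX_1=\omega(\psi_2,\psi_3)$, and cyclically. The next lemma is a threefold Moutard transformation; compare the Pfaffian formulas of [12].

**Lemma 7.** *If $L\phi=0$ and $dY=\omega(\psi,\phi)$, then $\tilde\phi=\tilde\psi\cdot Y$ satisfies $\tilde L\tilde\phi=0$. Moreover $\ell^\pm[\tilde u]=\ell^\pm[u]$. In particular, the potential of a real pair satisfies $\ell^-=\overline{\ell^+}$.*

*Proof.* We have $Y_z=-i(\psi\phi_z-\phi\psi_z)$ and $Y_{\bar z}=i(\psi\phi_{\bar z}-\phi\psi_{\bar z})$. Therefore
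$$\tilde L\tilde\phi=i\phi_{\bar z}(\tilde\psi\cdot\psi)_z-i\phi_z(\tilde\psi\cdot\psi)_{\bar z}+i\phi\,(\tilde\psi_{\bar z}\cdot\psi_z-\tilde\psi_z\cdot\psi_{\bar z}).$$
This vanishes because $\tilde\psi\cdot\psi=1$ and $\tilde\psi\cdot d\psi=d\tau/\tau$ is closed.

On formal series carrying the exponential factor of $\Psi_+$, the operator $\partial$ is invertible. So for $\phi=\Psi_+$ the $z$-equation defines a series $Y_+$, and closedness gives the $\bar z$-equation. Define $Y_-$ symmetrically. Then
$$Y_\pm=\bigl(\mp i\psi+O(k^{-1})\bigr)\Psi_\pm,\tag{15}$$
where the bracket has multiplier $\chi$. As $\tilde\psi$ has multiplier $\chi^{-1}$, Lemma 1 applies to $\tilde\psi\cdot Y_\pm$ and gives $\ell^\pm[\tilde u]=\ell^\pm[u]$. For a real pair $\tilde u=\bar u$, and (5) finishes the proof. ∎

### The duality commutes with the flows

Write $A=A_p$.

**Lemma 8.** *There is a skew bidifferential operator $\mathcal C$ with periodic coefficients such that, whenever $Lf=Lg=0$,*
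$$\omega(Af,g)+\omega(f,Ag)=d\,\mathcal C(f,g).$$

*Proof.* By symmetry it suffices to treat $A^+=D\partial$. Integration by parts gives a bidifferential form $\alpha(f,h)$, a multiple of $d\bar z$, with
$$d\alpha(f,h)=4(hA^+f-fA^{+*}h)\,dx\wedge dy .$$
Also $d\omega(f,g)=4(fLg-gLf)\,dx\wedge dy$. So by Lemma 2 the form
$$\Theta=\omega(A^+f,g)+\omega(f,A^+g)-\alpha(f,Lg)+\alpha(g,Lf)$$
is closed for all $f,g$.

Since $D$ is symmetric, $g_zDf_z-f_zDg_z=\partial\mathcal B(f,g)$ for a skew bidifferential operator $\mathcal B$. Put
$$\mathcal C^+=-i\bigl(fA^+g-gA^+f+2\mathcal B(f,g)\bigr).\tag{16}$$
The $dz$-component of $\Theta$ is $\partial\mathcal C^+$. So $\Theta-d\mathcal C^+=\vartheta(f,g)\,d\bar z$ with $\partial\vartheta(f,g)=0$ for all $f,g$. Taking $f$ with compact support shows that the bidifferential operator $\vartheta$ is zero. ∎

Take a pair and a smooth solution $u(t)$ of (2) starting at its potential. Transport $\psi$ by Lemma 5. Define $X(t)$ from its initial value by
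$$\partial_tX_1=\mathcal C(\psi_2,\psi_3),\qquad\text{and cyclically.}\tag{17}$$
By Lemma 8 this is a family of pairs as long as $\tau$ has no zeros.

**Proposition 9.** *Along this family, $\tilde u_t=N_p(\tilde u)$ and $\tilde\psi_t=A_p[\tilde u]\tilde\psi$.*

*Proof.* Put $\tilde A=A_p[\tilde u]$ and $\rho=(\partial_t-\tilde A)\tilde\psi$. Consider solutions $(\phi,Y)$ of
$$L\phi=0,\qquad\phi_t=A\phi,\qquad dY=\omega(\psi,\phi),\qquad Y_t=\mathcal C(\psi,\phi).\tag{18}$$
Every derivative of $Y$ is a differential expression in $\phi$. By the Leibniz rule there is a differential operator $G$, independent of $(\phi,Y)$, such that
$$(\partial_t-\tilde A)(\tilde\psi\cdot Y)=\rho\cdot Y+G\phi.\tag{19}$$

First take $\phi_\pm=\exp\bigl(\int_0^t\mu_\pm\,dt\bigr)\Psi_\pm$, treating $e^{tp(k)}$ and $e^{t\bar p(k)}$ as formal exponential factors. Take the corresponding $Y_\pm$ as in (15). By Lemma 3, the first three equations of (18) hold. The fourth follows from Lemma 8 and the invertibility of $\partial$, respectively $\bar\partial$.

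By Lemmas 7 and 1,
$$\tilde\psi\cdot Y_+=c(k,t)\,e^{tp(k)}\,\Psi_+[\tilde u],\qquad c=-i+O(k^{-1})\ \text{ scalar}.$$
Both $\partial_t$ and $\tilde A$ multiply this series by $p(k)+O(k^{-1})$. The same holds for the other sign, with $\bar p$. So the left side of (19) is $O(k^{-1})\phi_\pm$, and (15) gives
$$G\Psi_\pm=\bigl(\pm i\,\rho\cdot\psi+O(k^{-1})\bigr)\Psi_\pm .$$
By (R), $G$ is congruent to a function. That function equals both $i\rho\cdot\psi$ and $-i\rho\cdot\psi$. Hence $G\equiv0$ and $\rho\cdot\psi=0$.

Next, for a constant $b\in\mathbb C^3$, take $(\phi,Y)=(b\cdot\psi,\,b\times X)$. This solves (18), by (14), (17) and skewness. Here $\tilde\psi\cdot Y=0$, so (19) gives $\rho\cdot(b\times X)=0$ for all $b$. Thus $\rho$ is a multiple of $X$. Since $\rho\cdot\psi=0$ and $\tau\neq0$, we get $\rho=0$.

Now $\tilde\phi=\tilde\psi\cdot Y_+$ satisfies both $\tilde L\tilde\phi=0$ and $\tilde\phi_t=\tilde A\tilde\phi$. Differentiating the first equation in $t$ gives $(\tilde u_t-N_p(\tilde u))\tilde\phi=0$. ∎

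**Proposition 10.** *If the initial pair is real, the solution $u(t)$ exists for a short time, and the pair stays real as long as $u(t)$ exists.*

*Proof.* Existence follows from Lemma 7 and Theorem C. Work on the maximal interval around $0$ on which $\tau$ has no zeros.

By Proposition 9 and (6), $\tilde u$ and $\bar u$ solve (2) with the same initial value. Theorem C gives $\tilde u=\bar u$, and Lemma 5 then gives $\tilde\psi=\bar\psi$. Consequently $d\tilde X=d\bar X$, so
$$\tilde X-\bar X=(\tau^{-1}-\bar\tau)\psi$$
is independent of $z$. The components of $\psi$ stay linearly independent by Lemma 5, so this vector is zero. Thus the pair is real. In particular $|\tau|=1$, so $\tau$ never acquires a zero. ∎

### End of the proof of Theorem A

The condition $\psi\times\psi_z\ne0$ is open, so Lemma 6 and Proposition 10 give existence. In any $p$-deformation the multiplier of $\psi$ is constant, because $\psi_t=A\psi$ has the same multiplier as $\psi$. Uniqueness then follows from Theorem C and Lemma 5.

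(1) The lattice is fixed, $\Sigma(u)$ is constant by Lemma 5, and $\langle u\rangle=-\ell_1^+$ is constant by Lemma 3. The lift $r$ has multiplier $\chi^{-2}$. The function $\tau=e^{-i\beta/2}$ has multiplier $\chi^3$, so the periods of $d\beta$ are constant by continuity.

(2) On space-time the contact form $-i\,\bar r\cdot dr$ equals $h\,dt$, where $h$ is real and periodic. So the Fubini–Study form pulls back to a constant multiple of $dh\wedge dt$. This says that the deformation is Hamiltonian.

For $p=ck^3$ we have $\mathcal B=c(g_zf_{zz}-f_zg_{zz})$. By (17), (16) and the analogue of (16) for $A^-$,
$$X_t\cdot\psi=2ic\det(\psi,\psi_z,\psi_{zz})-2i\bar c\det(\psi,\psi_{\bar z},\psi_{\bar z\bar z}).$$
By (14), the two determinants are $iX_z\cdot\psi_{zz}=i\tau Q$ and $-iX_{\bar z}\cdot\psi_{\bar z\bar z}=i\tau\bar Q$. Hence
$$h=\bar h=i\,X_t\cdot\psi/\tau=4\operatorname{Im}(cQ).$$

(3) Let $U(t,\sigma)$ be as in Corollary 4. Transport $\psi$ first in $\sigma$ and then in $t$. The function $(\partial_\sigma-A_q)\psi$ lies in $\ker L$ and vanishes at $t=0$. By Lemma 3(b) it is annihilated by $\partial_t-A_p$. So it is zero, by Lemma 5.

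(4) By (6) and uniqueness, real potentials stay real. A torus is minimal exactly when $u$ is real and $d\beta$ has no periods, so (1) finishes the proof. ∎

## 6. Proof of Theorem B

### Minimal tori

For a minimal torus $u=e^v$, and the structure equations are
$$\psi_{zz}=v_z\psi_z+Qe^{-v}\psi_{\bar z},\qquad \psi_{\bar z\bar z}=v_{\bar z}\psi_{\bar z}-\bar Qe^{-v}\psi_z,$$
$$Q_{\bar z}=0,\qquad v_{z\bar z}=|Q|^2e^{-2v}-e^v .$$
So $Q$ is constant on $T$, and integrating the last equation shows $Q\ne0$. These equations give
$$\psi_{zzz}=(v_{zz}+v_z^2)\psi_z-Q\psi,\qquad (v_{zz}+v_z^2)_{\bar z}=-3u_z .$$
Hence $b=W^++v_{zz}+v_z^2$ is constant on $T$. For $q=ck^3$ we obtain
$$A_q\psi=(\mathcal T+\gamma)\psi,\qquad \mathcal T=cb\,\partial+\overline{cb}\,\bar\partial,\qquad\gamma=-2i\operatorname{Im}(cQ).\tag{20}$$
So the $q$-deformation is $e^{\gamma t}\psi(z+cbt)$, a translation of the parameter.

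Now follow any $p$-deformation. It stays minimal, and we claim that $Q$ is conserved. Since $N_q(u)=\mathcal Tu$, translation invariance gives $\partial_qA_p=[\mathcal T,A_p]$. By Lemma 3(b),
$$\partial_t(A_q\psi)=(\partial_qA_p)\psi+A_pA_q\psi=(\mathcal T+\gamma)\psi_t .$$
Comparing with the $t$-derivative of (20) gives $(\mathcal T_t+\gamma_t)\psi=0$. The vectors $\psi,\psi_z,\psi_{\bar z}$ are independent, so $\gamma_t=0$ for every $c$. Thus $Q$ is conserved.

Take any sequence of times in the interval of existence. The corresponding maps $\psi_j:\mathbb C\to S^5$ are harmonic, with fixed energy per period. We use the compactness and removable singularity theorems of Sacks and Uhlenbeck [13]. They give a subsequence that converges smoothly away from a discrete set of points where energy concentrates, and a limit $\psi_\infty$ that is smooth on all of $\mathbb C$.

By continuity, $\partial^2\psi_\infty\cdot\partial\bar\psi_\infty=Q\ne0$ everywhere. So $v_\infty=\log|\bar\partial\psi_\infty|^2$ is smooth on $\mathbb C$. Put $F(v)=4e^v+2|Q|^2e^{-2v}$, so that $\Delta v=-F'(v)$. With $\mathbf x$ the position vector from a concentration point, the Pohozaev identity is
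$$2F(v)=\operatorname{div}\Bigl((\mathbf x\cdot\nabla v)\nabla v-\tfrac12|\nabla v|^2\mathbf x+F(v)\,\mathbf x\Bigr).$$
On a small disc around that point the boundary terms converge, so $\int F(v_j)\to\int F(v_\infty)$. The limit tends to $0$ with the radius. Since $|\nabla\psi_j|^2=4e^{v_j}\le F(v_j)$, no energy concentrates.

Hence $v(t)$ is bounded in $C^\infty$ on the whole interval of existence. By Theorem C and Proposition 10, that interval is $\mathbb R$. This proves B(1).

### An a priori estimate

The next lemma uses the standard $2\times2$ reduction near the double points of the free spectral curve; compare [11, 14].

**Lemma 11.** *Let a real pair evolve by a flow of the hierarchy, with $\|u(t)\|_0\le B$ on an interval containing $0$. Then on that interval*
$$\|u(t)\|_s+\|\psi(t)\|_{s+2}\le C\bigl(s,B,\|u(0)\|_s\bigr)\qquad(s\geq0).$$
*The constant is independent of $p$ and of the interval, and is locally uniform in $\Lambda$.*

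Here $\psi=\sum\hat\psi(\eta)e_\eta$, where $\eta$ runs over the coset $\Gamma_\chi$ of $\Gamma$ determined by $\chi$. Its norms are defined as before.

*Proof.* We have $\sum|\hat\psi|^2=1$ and $\sum|\eta|^4|\hat\psi|^2=\langle|u|^2\rangle\le B^2$. So $\|\psi\|_0\le C$. The equation $L\psi=0$ then gives $\|\psi\|_{s+2}\le C(\|u\|_s)$ by induction. From $|\psi|=1$ we get $2\operatorname{Re}u=|\psi_z|^2+|\psi_{\bar z}|^2$. Therefore
$$\|\operatorname{Re}u\|_{s+1}\le C(\|u\|_s).\tag{21}$$

Let $2\delta$ be the length of a shortest nonzero vector of $\Gamma$. For $\xi\in\Gamma$ with $|\xi|>R=R(B)$ large, consider
$$(\partial-\xi+\kappa_1)(\bar\partial+\kappa_2)+u,\qquad|\kappa_1|,|\kappa_2|\le\delta .$$
On $e_\eta$ with $\eta\ne0,\xi$, the free part has modulus at least $\frac14|\eta||\eta-\xi|\ge\frac14\delta|\xi|$. So in the proof of Lemma 5 we may let $\Pi$ project onto $e_0$ and $e_\xi$. Put
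$$\epsilon(\xi)=2|\widehat{\operatorname{Re}u}(\xi)|+\sum_\pm\sum_{j\ge1}\Bigl(\frac4{\delta|\xi|}\Bigr)^j|\hat u|^{*(j+1)}(\pm\xi),$$
where the star denotes a convolution power. The weighted $\ell^1$ norm of that power is at most $(j+1)^{s+1}B^j\|u\|_s$. With (21), this gives
$$\sum_{|\xi|>R}(1+|\xi|)^{s+1}\epsilon(\xi)\le C(\|u\|_s).\tag{22}$$

Expand $M$ in a Neumann series, and use $\hat u(\xi)+\overline{\hat u(-\xi)}=2\widehat{\operatorname{Re}u}(\xi)$. Both off-diagonal entries of $M$ then have modulus within $\epsilon(\xi)$ of $|\hat u(\xi)|$. The diagonal entries are $-\xi\kappa_2+O(1)$ and $-\bar\xi\kappa_1+O(1)$. Hence
$$Z:=|\xi|^{-2}\det M=y_1y_2-b,$$
where $y_i=\kappa_i+O(|\xi|^{-1})$ and $b$ are holomorphic in $\kappa$, and
$$\frac{|\hat u(\xi)|-\epsilon(\xi)}{|\xi|}\le|b|^{1/2}\le\sigma:=\frac{|\hat u(\xi)|+\epsilon(\xi)}{|\xi|}=O(|\xi|^{-1}).$$

Let superscripts indicate time. By (13), $Z^t=gZ^0$ with $g$ holomorphic in $\kappa$. On $|\kappa_1|=|\kappa_2|=\delta$, both $Z^t$ and $Z^0$ equal $\kappa_1\kappa_2+O(|\xi|^{-1})$. So $|g|\le2$ on the polydisc, by the maximum principle.

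By Cauchy's estimates, the Jacobian of $(y_1,y_2)$ is close to the identity on the polydisc of half the radius. So $y_1^0=y_2^0=0$ at some point $\kappa^*=O(|\xi|^{-1})$. At that point $|Z^0|+|\nabla Z^0|\le C(\sigma^0)^2$, and hence
$$|Z^t|+|\nabla Z^t|\le C(\sigma^0)^2 .$$
The gradient bound gives $|y^t_1|+|y^t_2|\le C\bigl((\sigma^0)^2+(\sigma^t)^2\bigr)$ at $\kappa^*$. The bound on $Z^t$ then gives $|b^t|^{1/2}\le C\bigl(\sigma^0+(\sigma^t)^2\bigr)$ there. For large $R$ the last term can be absorbed, and we obtain
$$|\hat u^t(\xi)|\le C\bigl(|\hat u^0(\xi)|+\epsilon^0(\xi)+\epsilon^t(\xi)\bigr).$$
By (22), $\|u(t)\|_{s+1}$ is bounded in terms of $B$, $\|u(0)\|_{s+1}$ and $\|u(t)\|_s$. Induction on $s$ finishes the proof. ∎

### Tori near a toric fibre

Normalise $\sum r_j^2=1$. In an isometric coordinate the fibre has horizontal lift $(r_je_{\nu_j})_{j=1}^3$, and the differences $\nu_i-\nu_j$ generate $\Gamma$. Unitarity of $(r,r_x,r_y)$ gives $\operatorname{Re}(\nu_i\bar\nu_j)=-\frac14$ for $i\ne j$. Thus
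$$|\nu_i-\nu_j|^2=c_i+c_j,\qquad c_i=|\nu_i|^2+\tfrac14>0 .$$
The potential is a constant $u_*$. The function $\psi_*$ has frequencies $\eta_j^*=\nu_j-\frac12\sum_i\nu_i$, and $|\eta^*_j|^2=u_*$.

Every point of the coset $\Gamma_\chi$ has the form $\eta=\sum n_j\eta_j^*$, with integers $n_j$ of sum $1$. For such a point,
$$|\eta|^2-u_*=-\sum_{i<j}n_in_j(c_i+c_j)=\sum_ic_i\,n_i(n_i-1).$$
So the three points $\eta_j^*$ are exactly the points of the coset nearest to $0$.

Uniformisation depends continuously on the metric. So a nearby Lagrangian torus can be parametrised with $\Lambda,\chi,\psi$ close to those of the fibre. Write $o(1)$ for quantities that tend to $0$ as the neighbourhood shrinks, uniformly in $p$ and $t$.

Let $\lambda_1=\min_{\Gamma_\chi}|\eta|^2=u_*+o(1)$. The coset has three points $\eta_j=\eta_j^*+o(1)$. All its other points satisfy $|\eta|^2\ge\lambda_1+c_0$, with $c_0>0$ fixed. The quantity
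$$\mathcal D=\langle u\rangle-\lambda_1=\sum_\eta\bigl(|\eta|^2-\lambda_1\bigr)|\hat\psi(\eta)|^2$$
is conserved and is $o(1)$. All terms of the sum are nonnegative.

As long as $\|u(t)\|_0\le u_*+1$, Lemma 11 gives $\|u\|_1+\|\psi\|_3\le C$. Since $|\psi|=1$, Parseval's identity and Cauchy–Schwarz give
$$\langle|u-\lambda_1|^2\rangle=\sum_\eta\bigl(|\eta|^2-\lambda_1\bigr)^2|\hat\psi(\eta)|^2\le C\mathcal D^{1/2}.$$
Together with the bound on $\|u\|_1$, this yields $\|u-\lambda_1\|_0=o(1)$. So for a small neighbourhood the inequality $\|u\|_0\le u_*+1$ never fails. By Lemma 11 all norms of $u$ stay bounded. By Theorem C and Proposition 10, the real pair exists for all time.

It remains to prove embeddedness. The gap $c_0$ and the bound on $\|\psi\|_3$ give
$$\psi=\sum_j\hat\psi(\eta_j)e_{\eta_j}+o(1)\quad\text{in }C^1 .$$
The six differences $\eta_i-\eta_j$ are distinct. So $|\psi|=1$ forces the vectors $\hat\psi(\eta_j)$ to be orthogonal up to $o(1)$. Moreover
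$$\sum_j|\hat\psi(\eta_j)|^2=1+o(1),\qquad\sum_j\eta_j|\hat\psi(\eta_j)|^2=\langle\psi_z\cdot\bar\psi\rangle+o(1).$$
The mean $\langle\psi_z\cdot\bar\psi\rangle=\langle\tau_z/\tau\rangle$ is conserved, since the multiplier of $\tau$ is fixed. The $\eta_j$ are not collinear, so these equations give $|\hat\psi(\eta_j)|=r_j+o(1)$.

Thus at every time $\varphi(t)$ is $C^1$-close to a unitary image of the fibre, and so it is an embedding. This proves B(2).

### Formation of branch points

There is a Legendrian immersion $r^0:S^2\to S^5$ whose Hopf differential is not identically zero. To obtain one, move the real sphere by a short contact isotopy whose Hamiltonian has vanishing 2-jet at a point and equals $\operatorname{Re}\zeta^3$ on the sphere near it. Here $\zeta$ is a conformal coordinate centred at the point. The first variation of the Hopf differential there is a nonzero multiple of $\partial_\zeta^3\operatorname{Re}\zeta^3\neq0$.

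Give $S^2$ the induced conformal structure. It is simply connected, so $\psi^0=e^{-i\beta/2}r^0$ is globally defined. Choose four points where the Hopf differential is nonzero, that is, where
$$\det(\psi^0,\psi^0_\zeta,\psi^0_{\zeta\zeta})\ne0$$
in a local conformal coordinate $\zeta$. Let $\pi:T\to S^2$ be the double cover branched at these points. Equation (14) is conformally invariant, so $(\psi^0\circ\pi,\ \overline{r^0}\circ\pi)$ is a real pair. Evolve it with $p=k^3$, using Proposition 10, which does not require an immersion.

At $t=0$, the vector $\psi\times\psi_z$ vanishes exactly at the four ramification points. Place one of them at $z=0$. The covering involution is $z\mapsto-z$, so we may choose $\zeta$ with $\zeta\circ\pi=z^2$. At $z=t=0$ we then have
$$\psi_z=\psi_{z\bar z}=0,\qquad\psi_{zz}=2\psi^0_\zeta,\qquad \psi_{zt}=12\psi^0_{\zeta\zeta}+2W^+\psi^0_\zeta .$$
Therefore, with all coefficients evaluated at that point,
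$$\psi\times\psi_z=2(z+tW^+)\,\psi^0\times\psi^0_\zeta+12t\,\psi^0\times\psi^0_{\zeta\zeta}+O(|z|^2+t^2).$$
The two cross products are linearly independent, so this zero is isolated in space-time.

By Lemma 6, the pair defines an immersed Lagrangian torus for every small $t\ne0$. Starting from a small negative time gives a deformation that acquires four branch points at $t=0$. This proves B(3). ∎
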